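\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\half}{\lfloor n/2\rfloor}
\newcommand{\la}{\mathbf{a}}
\newcommand{\lb}{\mathbf{b}}
\newcommand{\lc}{\mathbf{c}}
\newcommand{\lee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The peak algebra and Lie monomials]{An elementary proof of the Lie characterization of the peak algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar, Nyman, and Orellana characterized the peak algebra $\PP_n$, and each ideal in a chain $\PP_n^0\subseteq\cdots\subseteq\PP_n^{\half}=\PP_n$, by the way its elements act on products of even and odd Lie polynomials. We prove these results directly from the definitions, over an arbitrary field. One direction comes down to the fact that dominoes cannot tile an odd number of cells. The other is a dimension count, obtained by reordering the factors of a shortest Lie monomial that detects a given element. The argument uses no signed permutations, no idempotents, and no earlier theorem on descent or peak algebras.
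\end{abstract}

\maketitle

\section*{Introduction}

A permutation has a peak wherever an ascent is followed by a descent. Grouping the elements of $S_n$ by their descents produces Solomon's descent algebra~\cite{Sol}. Grouping them by their peaks produces the peak algebra $\PP_n$ of Aguiar, Bergeron, and Nyman~\cite{ABN}, or its ideal $\PP_n^0$ if only interior peaks are recorded~\cite{Nym}.

These algebras can be recognized from their action on the tensor algebra. Garsia and Reutenauer proved that the descent algebra consists of the elements that send every product of Lie polynomials to a combination of reorderings of that product~\cite[Theorem 4.5]{GR}. Schocker proved that, within the descent algebra, $\PP_n^0$ is the annihilator of the products whose first factor has even degree~\cite[Main Theorem 8]{Sch}. The main results of Aguiar, Nyman, and Orellana~\cite[Theorems 7.5 and 7.8]{ANO} concern products
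\[p_1\cdots p_u\,q_1\cdots q_v\]
with each $p_i$ of even degree and each $q_i$ of odd degree. An element of the group algebra lies in $\PP_n$ exactly when it sends every such product to a combination of reorderings that leave the $p_i$ in place. It lies in the ideal $\PP_n^j$ exactly when it also kills the products in which the $p_i$ have total degree greater than $2j$.

The proof in~\cite{ANO} passes through the descent algebra of type B. Its direct half uses a basis that is multiplicative for convolution, the action of signed permutations, and the theorem of Garsia and Reutenauer. Its converse half uses a basis of semiidempotents, obtained by means of binomial identities from the type B idempotents of F.~and N.~Bergeron, together with the description of the images of those idempotents. Other approaches to peak algebras and their idempotents use noncommutative symmetric functions~\cite{ANT,BHT,NST}, but we know of no other proof of the two theorems.

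The proof given here needs none of these tools. It also involves no division. It therefore covers characteristic $2$, which is excluded in~\cite{ANO}, and the odd characteristics that divide the denominators of the idempotents.

\subsection*{Notation}
Let $\field$ be any field and $[n]:=\{1,\ldots,n\}$. Every permutation is extended by $\sigma(0):=0$. For $\sigma\in S_n$, let $\Peak(\sigma)$ be the set of $i\in[n-1]$ such that $\sigma(i-1)<\sigma(i)>\sigma(i+1)$. This set is \emph{sparse}: no two of its elements are consecutive. The letters $F$ and $G$ always stand for sparse subsets of $[n-1]$. Put
\[P_F:=\sum_{\Peak(\sigma)=F}\sigma\,,\qquad
\PP_n:=\Span\{P_F\}\subseteq\field S_n\,,\qquad
\PP:=\bigoplus_{n\geq0}\PP_n\,.\]
Write $F':=\{i-2\mid i\in F,\ i\geq3\}$. For $n\geq2$, the linear map $\pi:\PP_n\to\PP_{n-2}$ sends $P_F$ to $-P_{F'}$ if $1\in F$, to $0$ if $2\in F$, and to $P_{F'}$ otherwise. It is zero on $\PP_0$ and $\PP_1$. As in~\cite[Definition 3.2]{ANO},
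\[\PP_n^j:=\PP_n\cap\Ker(\pi^{j+1})\qquad\text{for }0\leq j\leq\half\,.\]
In particular, $\PP_n^{\half}=\PP_n$.

Let $V$ be a vector space. The group $S_n$ acts on $V^{\otimes n}$ from the right by
\[(v_1\cdots v_n)\cdot\sigma:=v_{\sigma(1)}\cdots v_{\sigma(n)}\,,\]
and $\field S_n$ acts as zero on the other components of the tensor algebra $T(V)$. A \emph{Lie polynomial} is a homogeneous element of the Lie subalgebra of $T(V)$ generated by $V$ under $[x,y]=xy-yx$. It is \emph{even} or \emph{odd} according to its degree. A \emph{Lie monomial} is a product of such elements. Section~\ref{S:conventions} compares these conventions with those of~\cite{ANO}.

\subsection*{Contents}
Section~\ref{S:basis} pictures sparse subsets as arrangements of dominoes and finds a basis of $\PP_n^j$ (Lemma~\ref{L:basis}). Section~\ref{S:words} computes the action of all descent classes on a Lie monomial at once, by induction on the number of brackets (Lemma~\ref{L:words}). Section~\ref{S:action} contains the parity argument (Proposition~\ref{P:parity}) and the two characterizations (Theorems~\ref{T:ideal} and~\ref{T:peak}). The two lemmas are forms of known facts, and are proved in full. The contribution of this note is the parity argument and the dimension count in the proof of Theorem~\ref{T:ideal}.

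\section{Sparse subsets and a basis of the ideals}\label{S:basis}

Picture $[n]$ as a row of cells. The \emph{dominoes} of $F$ are the pairs $\{i,i+1\}$ with $i\in F$. They are disjoint because $F$ is sparse. Let $h(F)$ be the length of the longest initial segment of the row that they cover. This number is even. Define
\[Q_F:=\sum_{G\supseteq F}P_G=\sum_{\Peak(\sigma)\supseteq F}\sigma\,.\]
An \emph{almost-odd composition} of $n$ is a sequence $(b_0,b_1,\ldots,b_r)$ of nonnegative integers with sum $n$, where $b_0$ is even and the other terms are odd. Let $C_n^j$ be the set of those with $b_0\leq2j$.

\begin{lemma}\label{L:basis}
The elements $Q_F$ with $h(F)\leq2j$ form a basis of $\PP_n^j$, and $\dim\PP_n^j=\#C_n^j$.
\end{lemma}

\begin{proof}
The product of the transpositions $(i,i+1)$, $i\in F$, has peak set $F$. Thus the $P_F$ are nonzero and have disjoint supports, so they form a basis of $\PP_n$. By unitriangularity, so do the $Q_F$.

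Let $n\geq2$. If $1\notin F$, the sets $G\supseteq F$ with $2\notin G$ are paired off by adding or removing $1$. The two terms in each pair have opposite images under $\pi$, so $\pi(Q_F)=0$. If $1\in F$, then $G\mapsto G'$ is a bijection from the sparse supersets of $F$ in $[n-1]$ to those of $F'$ in $[n-3]$, so $\pi(Q_F)=-Q_{F'}$. It follows that $\pi^{j+1}$ kills the $Q_F$ with $h(F)\leq2j$ and sends the others, up to sign, to distinct basis elements. This proves the first claim.

Now cut the row just before each cell not covered by a domino. The first piece, which may be empty, has length $h(F)$ and is tiled by dominoes. Each later piece is one uncovered cell followed by zero or more dominoes. Recording the lengths of the pieces is a bijection from sparse subsets to almost-odd compositions, under which $b_0=h(F)$.
\end{proof}

\begin{remark}
The basis $Q$, its image under $\pi$, and this bijection are from~\cite[Definition 1.1, Proposition 3.1, Lemma 2.2]{ANO}. For $j=0$ the basis is Schocker's basis $\Gamma$~\cite[Section 3]{Sch}.
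\end{remark}

\section{Descent words and Lie monomials}\label{S:words}

Let $\la$ and $\lb$ be noncommuting variables and put $\lee:=\la-\lb$. For $s\in S_k$ and $t\in[k]$, let
\[\lc_t(s):=\begin{cases}\la&\text{if }s(t-1)<s(t)\,,\\ \lb&\text{if }s(t-1)>s(t)\,.\end{cases}\]
Note that $\lc_1(s)=\la$. The \emph{descent word} of $\sigma\in S_n$ is $w(\sigma):=\lc_1(\sigma)\cdots\lc_n(\sigma)$.

Given Lie polynomials $\ell_1,\ldots,\ell_k$ of degrees $d_1,\ldots,d_k$ with sum $n$, and given $s\in S_k$, let
\[W(s):=\bigl(\lc_1(s)\,\lee^{d_{s(1)}-1}\bigr)\cdots\bigl(\lc_k(s)\,\lee^{d_{s(k)}-1}\bigr)\,.\]
This is a word of length $n$ in $\la,\lb,\lee$. We call its $t$-th parenthesis the \emph{block} of $\ell_{s(t)}$. For $t>1$, the first letter of this block records whether $\ell_{s(t)}$ and its left neighbor $\ell_{s(t-1)}$ are in their original order.

\begin{lemma}\label{L:words}
In $T(V)\otimes\field\langle\la,\lb\rangle$,
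\begin{equation}\label{E:words}
\sum_{\sigma\in S_n}\bigl((\ell_1\cdots\ell_k)\cdot\sigma\bigr)\otimes w(\sigma)
=\sum_{s\in S_k}\ell_{s(1)}\cdots\ell_{s(k)}\otimes W(s)\,.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n-k$. If $k=n$, every factor has degree $1$ and~\eqref{E:words} is the definition of the action. Otherwise some $d_i\geq2$, and by linearity we may take $\ell_i=[x,y]$, where $x$ and $y$ are Lie polynomials of degrees $d'$ and $d''$. Apply the induction hypothesis to
\[\ell_1\cdots\ell_{i-1}\,x\,y\,\ell_{i+1}\cdots\ell_k
\quad\text{and}\quad
\ell_1\cdots\ell_{i-1}\,y\,x\,\ell_{i+1}\cdots\ell_k\,,\]
and subtract. Both right hand sides are sums over the orderings of the same $k+1$ labeled factors. The two original orders disagree only on the pair $\{x,y\}$, so the orderings in which $x$ and $y$ are not adjacent cancel.

Each remaining ordering comes from a unique $s\in S_k$ by substituting $xy$ or $yx$ for $\ell_i$. Write $W(s)=A\,(\lc\,\lee^{d_i-1})\,B$, displaying the block of $\ell_i$. In both original orders, every other factor compares with $x$ and with $y$ as it did with $\ell_i$. Hence, after the subtraction, the orderings with $xy$ and with $yx$ have respective coefficients
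\begin{align*}
A\,\lc\,\lee^{d'-1}(\la-\lb)\,\lee^{d''-1}B&=W(s)\,,\\
A\,\lc\,\lee^{d''-1}(\lb-\la)\,\lee^{d'-1}B&=-W(s)\,.
\end{align*}
Together they contribute $\ell_{s(1)}\cdots\ell_{s(k)}\otimes W(s)$.
\end{proof}

\begin{remark}
Up to a change of basis, \eqref{E:words} is the formula of Garsia and Reutenauer for the action of the descent algebra~\cite[Theorem 2.1]{GR}; see Remark~\ref{R:primitive}. For $k=1$ it is the familiar rule that the sum of the permutations with descent set $I$ multiplies a Lie polynomial by $(-1)^{\#I}$; compare~\cite{BL}. The variables $\la$, $\lb$, and $\la-\lb$ are borrowed from the theory of flag vectors~\cite{Sta}.
\end{remark}

\section{The action of the peak algebra}\label{S:action}

\subsection{The action of the basis elements}

For a word $w$ of length $n$ in $\la$ and $\lb$, let $\chi_F(w)$ be $1$ if $w$ reads $\la\lb$ on every domino of $F$, and $0$ otherwise. Extend $\chi_F$ linearly. We have $\chi_F(w(\sigma))=1$ exactly when $\Peak(\sigma)\supseteq F$, so~\eqref{E:words} gives
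\begin{equation}\label{E:Q}
(\ell_1\cdots\ell_k)\cdot Q_F=\sum_{s\in S_k}\chi_F\bigl(W(s)\bigr)\,\ell_{s(1)}\cdots\ell_{s(k)}\,.
\end{equation}
The value of $\chi_F$ on a word in $\la,\lb,\lee$ is the product, over all cells, of the following weights:
\[\begin{array}{l|rrr}
&\la&\lb&\lee\\ \hline
\text{uncovered cell}&1&1&0\\
\text{left cell of a domino}&1&0&1\\
\text{right cell of a domino}&0&1&-1
\end{array}\]
Thus the value is nonzero if and only if
\begin{equation}\label{E:rule}
\text{every $\lee$ is covered, and no domino begins with $\lb$ or ends with $\la$.}
\end{equation}

\begin{proposition}\label{P:parity}
Suppose that $d_1,\ldots,d_u$ are even and $\chi_F(W(s))\neq0$. Then $s$ fixes $1,\ldots,u$, and $h(F)\geq d_1+\cdots+d_u$.
\end{proposition}

\begin{proof}
We show by induction on $i\in[u]$ that $s(i)=i$ and that the block of $\ell_i$ is tiled by dominoes of $F$. Both claims follow from this.

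Suppose that $s$ fixes $0,\ldots,i-1$, and let $s(t)=i$, so that $t\geq i$. If $t<k$, then $s(t+1)>i$, and the block after that of $\ell_i$ begins with $\la$. By~\eqref{E:rule}, no domino crosses the right end of the block of $\ell_i$. The same is trivially true if $t=k$.

This block consists of $\lc_t(s)$ followed by an odd number of letters $\lee$, all of them covered. Following the dominoes from right to left, we see that they tile the whole block. In particular $\lc_t(s)$ begins a domino, so it equals $\la$. Hence $s(t-1)<i$, which forces $t=i$.
\end{proof}

\subsection{The characterizations}

\begin{theorem}[{\cite[Theorem 7.8]{ANO}}]\label{T:ideal}
Let $\dim V\geq n$ and $0\leq j\leq\half$. For $\phi\in\field S_n$, membership in $\PP_n^j$ is equivalent to the following condition. Whenever $m=p_1\cdots p_u\,q_1\cdots q_v$, with the $p_i$ even and the $q_i$ odd Lie polynomials,
\begin{itemize}
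\item[(i)] $m\cdot\phi\in\Span\{p_1\cdots p_u\,q_{s(1)}\cdots q_{s(v)}\mid s\in S_v\}$, and
\item[(ii)] $m\cdot\phi=0$ if $\deg(p_1)+\cdots+\deg(p_u)>2j$.
\end{itemize}
\end{theorem}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. Only monomials of degree $n$ matter. Let $A_n^j$ be the subspace of $\field S_n$ defined by the condition. By~\eqref{E:Q} and Proposition~\ref{P:parity}, it contains each $Q_F$ with $h(F)\leq2j$. In view of Lemma~\ref{L:basis}, we have $\PP_n^j\subseteq A_n^j$, and it remains to prove that $\dim A_n^j\leq\#C_n^j$.

Choose linearly independent $x_1,\ldots,x_n\in V$. For a nonempty set $B=\{i_1<\cdots<i_d\}\subseteq[n]$, consider the linear combinations of the rearrangements of $x_{i_1}\cdots x_{i_d}$. Let $L_B$ be the space of those that are Lie polynomials. For any such combination $y$, Lie or not, let $\eps(y)$ be the coefficient of the increasing word $x_{i_1}\cdots x_{i_d}$. The element
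\[\lambda_B:=[\cdots[[x_{i_1},x_{i_2}],x_{i_3}],\ldots,x_{i_d}]\in L_B\]
satisfies $\eps(\lambda_B)=1$. Put $\lambda_\emptyset:=1$. Given $\beta=(b_0,\ldots,b_r)\in C_n^j$, cut $[n]$ from left to right into intervals $I_0,\ldots,I_r$ of lengths $b_0,\ldots,b_r$, and let $m_\beta:=\lambda_{I_0}\cdots\lambda_{I_r}$. It suffices to show that the linear map
\begin{equation}\label{E:test}
A_n^j\to\field^{C_n^j}\,,\qquad\phi\mapsto\bigl(\eps(m_\beta\cdot\phi)\bigr)_{\beta\in C_n^j}
\end{equation}
is injective.

Let $0\neq\phi\in A_n^j$. A \emph{witness} is a product $m=\ell_1\cdots\ell_k$, with $\ell_i\in L_{B_i}$ and $B_1\sqcup\cdots\sqcup B_k=[n]$, such that $\eps(m\cdot\phi)\neq0$. Witnesses exist: for $m=x_{\sigma^{-1}(1)}\cdots x_{\sigma^{-1}(n)}$, the scalar $\eps(m\cdot\phi)$ is the coefficient of $\sigma$ in $\phi$.

Take a witness $m$ with $k$ as small as possible. Exchanging $\ell_i$ and $\ell_{i+1}$ changes it by a product of $k-1$ factors, one of which is $[\ell_i,\ell_{i+1}]\in L_{B_i\cup B_{i+1}}$. That product is not a witness. Hence every reordering of $m$ is a witness, and we may arrange that
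\begin{itemize}
\item the even factors $\ell_1,\ldots,\ell_u$ come first, in \emph{decreasing} order of $\min B_i$;
\item the odd factors follow, in \emph{increasing} order of $\min B_i$.
\end{itemize}
Each $\ell_i$ is a multiple of $\lambda_{B_i}$ plus an element of $L_{B_i}$ killed by $\eps$. By multilinearity we may also assume that, for each $i$, either $\ell_i=\lambda_{B_i}$ or $\eps(\ell_i)=0$.

By (i), there is an $s\in S_k$ fixing $1,\ldots,u$ such that $\eps(\ell_{s(1)}\cdots\ell_{s(k)})\neq0$. For the word $x_1\cdots x_n$ to occur in this product, the sets $B_{s(1)},\ldots,B_{s(k)}$ must be consecutive intervals from left to right, and every $\eps(\ell_i)$ must be nonzero. So $\ell_i=\lambda_{B_i}$ for all $i$. If $u\geq2$, then $\min B_1<\min B_2$, contrary to our arrangement. Thus $u\leq1$, and the arrangement of the odd factors forces $s$ to be the identity. Finally, the even factor, if there is one, has degree at most $2j$ by (ii). Therefore $m=m_\beta$ for some $\beta\in C_n^j$, and $\phi$ is not in the kernel of~\eqref{E:test}.
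\end{proof}

\begin{theorem}[{\cite[Theorem 7.5]{ANO}}]\label{T:peak}
Let $V$ have infinite dimension. Then $\PP$ consists of those $\phi\in\bigoplus_{n\geq0}\field S_n$ that preserve
\begin{equation}\label{E:span}
\Span\{p_1\cdots p_u\,q_{s(1)}\cdots q_{s(v)}\mid s\in S_v\}
\end{equation}
for all even Lie polynomials $p_1,\ldots,p_u$ and all odd Lie polynomials $q_1,\ldots,q_v$.
\end{theorem}

\begin{proof}
Each space~\eqref{E:span} lies in a single $V^{\otimes n}$, so we may assume $\phi\in\field S_n$. Permuting the $q_i$ does not change the space. Hence $\phi$ preserves all these spaces exactly when (i) holds for all $m$. Apply Theorem~\ref{T:ideal} with $j=\half$, for which (ii) holds automatically.
\end{proof}

We never used that $\PP_n$ is a unital subalgebra of $\field S_n$, or that $\PP_n^j$ is a two-sided ideal of it. Both facts follow from the theorems, since $\PP_n$ is the stabilizer of a family of subspaces and $\PP_n^j$ is the annihilator in $\PP_n$ of some of them.

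\begin{example}
Let $p$, $q_1$, $q_2$ be any Lie polynomials of degrees $2$, $1$, $3$. The two orderings that keep $p$ first have
\[W(123)=(\la\lee)(\la)(\la\lee\lee)\quad\text{and}\quad W(132)=(\la\lee)(\la\lee\lee)(\lb)\,.\]
The table of weights gives
\[(pq_1q_2)\cdot Q_{\{1,5\}}=pq_1q_2\quad\text{and}\quad(pq_1q_2)\cdot Q_{\{1,3,5\}}=pq_2q_1\,,\]
while $Q_F$ kills $pq_1q_2$ if $1\notin F$. Since $P_{\{5\}}=\sum_{F\ni5}(-1)^{\#F-1}Q_F$, we find
\[(pq_1q_2)\cdot P_{\{5\}}=-pq_1q_2+pq_2q_1\,.\]
An instance of this identity is obtained in~\cite[Example 7.6]{ANO} by expanding into words.
\end{example}

\subsection{On the definition of Lie polynomials}\label{S:conventions}

The proofs above are complete. The next two remarks show that our conventions lose no generality.

\begin{remark}
Homogeneity is explicit in~\cite[Theorem 7.8]{ANO} and is assumed in the proof of~\cite[Theorem 7.5]{ANO}. It cannot be dropped. For linearly independent $x,y\in V$, the identity of $S_1$ sends $q=x+[x,[x,y]]$ to $x$, which is not a multiple of $q$.
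\end{remark}

\begin{remark}\label{R:primitive}
In~\cite{ANO}, Lie polynomials are also described as the primitive elements of $T(V)$, for the coproduct with $\Delta(v)=1\otimes v+v\otimes1$ on $V$. In positive characteristic the primitive elements form a larger space. The theorems remain true with that definition. The converse half tests $\phi$ only on products of Lie polynomials in our sense, and these are primitive. For the direct half we need only check~\eqref{E:words} for homogeneous primitive $\ell_i$, which is the following standard computation.

Cut $[n]$ into consecutive segments of positive lengths $\alpha=(a_1,\ldots,a_r)$. Let $g_\alpha$ be the linear form on words of length $n$ in which $\la,\lb,\lee$ have weights $1,1,0$ at the first cell of each segment and weights $1,0,1$ elsewhere. By unitriangularity, the forms $g_\alpha$ span the dual of the space spanned by the words in $\la,\lb$ that begin with $\la$. So it suffices to compare the two sides of~\eqref{E:words} after applying each $g_\alpha$.

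The right hand side becomes the sum of $\ell_{s(1)}\cdots\ell_{s(k)}$ over those $s$ for which $s(1),\ldots,s(k)$ splits into consecutive increasing sequences whose factors have total degrees $a_1,\ldots,a_r$. The left hand side becomes $(\ell_1\cdots\ell_k)\cdot X_\alpha$, where $X_\alpha$ is the sum of the permutations that increase on each segment. On a product of vectors, and hence on all of $V^{\otimes n}$, the element $X_\alpha$ acts as the iterated coproduct $T(V)\to T(V)^{\otimes r}$, followed by projection onto multidegree $\alpha$ and then by multiplication. The iterated coproduct distributes primitive factors among the $r$ tensor positions in all possible ways, keeping their order within each position. This gives the same sum.
\end{remark}

\end{document}
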